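\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{as}{Assumption}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WTA}{\phi^{\rm WTA}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The Size of the Winner-Take-All Dilemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When groups choose how to cast their voting weights, winner-take-all is a dominant strategy and the equilibrium is Pareto dominated. We give a sharp lower bound on the loss. If no group is a dictator and the joint density of the vote margins is at least $\alpha$ times the uniform density, a single profile raises the payoff of every group $i$ by more than $(1/\sqrt3-1/2)\,\alpha\beta_i(1-\beta_i)$, where $\beta_i$ is the group's Banzhaf index. The bound holds for any number of groups, and the constant is optimal. With independent, symmetric and single-peaked margins, a sharp bound of the same form applies to every equilibrium of every mechanism without transfers. We also treat biased groups with a common shock, and find the limit of the gain in large societies.
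\end{abstract}

\section{Introduction}

Federations, councils and parliaments often decide by a weighted vote of groups, and leave it to each group how its weight is cast. A state may give all its electoral votes to the statewide winner, or divide them according to the popular vote. A party may impose discipline, or allow a free vote.

\citet{KK} show that this freedom creates a Prisoner's Dilemma. The \textit{winner-take-all rule} is a dominant strategy for each group. Yet, if each group holds less than half of the total weight, some other profile of rules Pareto dominates the equilibrium. Their theorem covers biased and correlated preferences, but it does not say how much any group gains. The gain might be negligible for the weights at hand, and reform would then attract little support. They compute its limit for independent symmetric preferences and a special class of weight sequences. In a sequel they extend the inefficiency to all mechanisms, and leave the evaluation of the welfare loss as an open question \citep{KK2}.

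The main result of this paper is a sharp quantitative form of the dilemma (Theorem \ref{thm:main}). Let $\beta_i$ be the Banzhaf index of group $i$, and let
\[
\kappa=\frac{2}{\sqrt3}-1=0.1547\ldots
\]
If no group is a dictator and the joint density of the vote margins is at least $\alpha$ times the uniform density, then one profile gives \textit{every} group $i$ an additional payoff of more than $\frac{\kappa}{2}\alpha\beta_i(1-\beta_i)$. Nothing else is assumed about the number of groups, the weights, or the biases and correlations. The constant cannot be improved for any $\alpha>0$. The case $\alpha=0$ contains the inefficiency theorem of Kikuchi and Koriyama, with a strict gain for all groups.

Three further results remove the parameter $\alpha$ or replace it by one that does not deteriorate as groups are added. If the margins are independent, symmetric and single-peaked, every group can gain the fraction $\kappa(1-\beta_i)$ of its equilibrium payoff. This bound is also optimal, and it extends to all incentive compatible mechanisms (Theorem \ref{thm:bic}). If the groups are biased and share a common shock, a similar bound holds in terms of the actual probabilities of being pivotal (Theorem \ref{thm:shock}). Finally, we find the limit of the gain in large societies under the sole condition that no weight is comparable to the Euclidean norm of all the weights (Theorem \ref{thm:asym}).

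The technical contribution is an inequality between Banzhaf indices and sums of uniform random variables (Lemma \ref{lem:key}). Its proof compares each group with a member of an equally weighted society in which it would have the same power. A group that is pivotal much more than half of the time needs a separate argument. No local limit theorem is used, and so the arithmetic of the weights plays no role.

\subsection{Literature Review}

The closest work is \citet{KK}, whose model we adopt.\footnote{We follow the numbering of the arXiv version.} The factor $2/\sqrt3$ appears in their asymptotic analysis as the limiting ratio of proportional to winner-take-all payoffs under uniform margins. Our results show that it also governs a guarantee for every finite society. \citet{KK2} prove that an efficient and Bayesian incentive compatible social choice function is dictatorial, for any number of alternatives, extending \citet{BP} and \citet{EMMS}. \citet{AK} and \citet{ST} study second-best rules for two alternatives, and \citet{Az} measures the utilitarian cost of anonymity. To our knowledge, no lower bound on the simultaneous gain of all agents, valid for all weights, was previously available. Theorem \ref{thm:bic} is a quantitative impossibility theorem in the spirit of \citet{Kalai} and \citet{Mossel}.

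Banzhaf indices are first-level Fourier coefficients, and we draw on the literature about them. The main input is an inequality of \citet{KD}, stated below as Lemma \ref{lem:kd}. It sharpens the $2/\pi$ theorem of \citet{KKMO}; see also \citet{Yu}. We combine it with the Fourier method of \citet{Ha}. The argument for a powerful group is a moment computation in the style of Stein's method. A different bound for the three-valued functions that occur there is in \citet{HONS}.

\section{The Model}

\subsection{Weighted Voting and the Game}

There are $n$ groups and two alternatives, $-1$ and $+1$. Group $i$ has weight $w_i>0$ and a random vote margin $\Theta_i\in[-1,1]$. A \textit{rule} for group $i$ is a Borel function $\phi_i:[-1,1]\to[-1,1]$, which turns its vote margin into a weight margin. The alternative with more weight wins, and ties are broken by a fair coin. With $\sgn0=0$, the expected decision under the profile $\phi$ and the payoff of group $i$ are
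\[
d_\phi(\theta)=\sgn\sum_jw_j\phi_j(\theta_j),\qquad \pi_i(\phi)=\E[\Theta_id_\phi(\Theta)].
\]
The groups choose their rules simultaneously. The winner-take-all rule $\WTA_i(\theta_i)=\sgn\theta_i$ is a best response to all rules of the others, so $\WTA$ is an equilibrium. A profile is \textit{generalized proportional} if $\phi_i(\theta_i)=k_i\theta_i$ for some $k\in[0,1]^n\setminus\{0\}$. The \textit{proportional profile} has all $k_i=1$.

\subsection{Voting Power}

Throughout, $\varepsilon$ is uniform on $\{-1,1\}^n$ and $U$ is uniform on $[-1,1]^n$. For a function $f$ on $\{-1,1\}^n$, let $D_if$ be half the change in $f$ when the $i$th argument moves from $-1$ to $+1$. We call $f$ \textit{monotone} if $D_if\ge0$ for all $i$. The \textit{indices} of $f$ are
\[
\beta_i=\E[\varepsilon_if(\varepsilon)]=\E[D_if(\varepsilon)].
\]
They lie in $[0,1]$ if $f$ is monotone with values in $[-1,1]$. Except in statements about a general $f$, $\beta_i$ denotes the \textit{Banzhaf index}, which is the index of $f_w(x)=\sgn(w\cdot x)$. It depends only on the weights, and it equals $1$ exactly when $w_i>\sum_{j\ne i}w_j$.

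\subsection{Social Choice Functions}

We identify a \textit{social choice function} (SCF) with its expected decision, a Borel function $d:[-1,1]^n\to[-1,1]$, and write $\pi_i(d)=\E[\Theta_id(\Theta)]$. The following lemma is a convenient form of the characterization of the Pareto set in \citet[Lemma 1]{KK}.

\begin{lem}\label{lem:dual}
Suppose $\Theta$ has a density. For $u\in\R^n$, let $\mu$ be the minimum of $\E|\lambda\cdot\Theta|-\lambda\cdot u$ over the simplex $\{\lambda\in\R_+^n:\sum_i\lambda_i=1\}$. Then some generalized proportional profile satisfies $\pi_i(\phi)\ge u_i+\mu$ for all $i$.
\end{lem}

\begin{proof}
Let $\lambda$ be a minimizer. The decision $\sgn(\lambda\cdot\theta)$ is induced by the profile $\phi$ with $k_i=(\min_jw_j)\lambda_i/w_i$. Since $\lambda\cdot\Theta\neq0$ almost surely, the objective is differentiable at $\lambda$, with gradient $\pi(\phi)-u$. Moving toward the $i$th vertex cannot lower it, so $\pi_i(\phi)-u_i\ge\lambda\cdot(\pi(\phi)-u)=\mu$.
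\end{proof}

The improving profiles in this paper can therefore be found by solving a convex program.

\section{The Size of the Dilemma}

\subsection{The Main Result}

\begin{as}\label{as:dist}
The vector $\Theta$ has a density, and its support is $[-1,1]^n$.
\end{as}

\begin{as}\label{as:w}
No group has more than half of the total weight.
\end{as}

Assumption \ref{as:w} cannot be dropped, since a group with more than half of the weight already obtains its highest possible payoff under $\WTA$.\footnote{A group with exactly half of the weight is not a dictator, because ties are broken by a coin. For example, two equal groups with independent uniform margins obtain $1/4$ each under $\WTA$ and $1/3$ each under the proportional profile. This boundary case is an exception to Proposition 2 of \citet{KK}.}

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as:dist} and \ref{as:w} hold, and the density of $\Theta$ is at least $\alpha2^{-n}$ on $[-1,1]^n$, where $\alpha\in[0,1]$.
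\begin{itemize}
\item[(i)] There is a generalized proportional profile $\phi$ such that
\[
\pi_i(\phi)>\pi_i(\WTA)+\frac{\kappa}{2}\,\alpha\,\beta_i(1-\beta_i)\quad\text{for every }i.
\]
\item[(ii)] For each $\alpha\in(0,1]$, statement (i) is false with any larger constant in place of $\kappa$, even if $\phi$ may be replaced by an arbitrary SCF.
\end{itemize}
\end{theorem}

The theorem rests on the following lemma, which is proved in the Appendix.

\begin{lem}[Power lemma]\label{lem:key}
Let $f:\{-1,1\}^n\to[-1,1]$ be monotone, with indices $\beta_i$. For all $\lambda\in\R_+^n$,
\[
2\,\E|\lambda\cdot U|\ \ge\ \sum_i\lambda_i\beta_i\bigl[1+\kappa(1-\beta_i)\bigr].
\]
The inequality is strict if $\lambda\ne0$ and $\max_i\beta_i<1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Part (i).} For $\lambda\in\R_+^n\setminus\{0\}$, define
\begin{equation}\label{eq:gap}
\Delta(\lambda)=\E|\lambda\cdot\Theta|-\lambda\cdot\pi(\WTA)=\E\bigl[\,|\lambda\cdot\Theta|-(\lambda\cdot\Theta)f_w(\sgn\Theta)\bigr],
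\end{equation}
where $\sgn$ acts on each coordinate. By Lemma \ref{lem:dual}, it suffices to show that $\Delta(\lambda)>\frac\kappa2\alpha\sum_i\lambda_i\beta_i(1-\beta_i)$.

Suppose $\alpha>0$. The integrand in \eqref{eq:gap} is nonnegative, so $\Delta(\lambda)$ is at least $\alpha$ times its value under the uniform distribution. Under that distribution $\pi_i(\WTA)=\beta_i/2$. Assumption \ref{as:w} gives $\max_i\beta_i<1$, and Lemma \ref{lem:key} yields
\[
\Delta(\lambda)\ge\alpha\Bigl(\E|\lambda\cdot U|-\tfrac12\lambda\cdot\beta\Bigr)>\frac\kappa2\alpha\sum_i\lambda_i\beta_i(1-\beta_i).
\]

Suppose $\alpha=0$. By full support, it is enough that the integrand be positive on a nonempty open subset of the cube. If $\lambda$ has two positive coordinates, take an open orthant in which these coordinates of $\theta$ have opposite signs. There $\lambda\cdot\theta$ takes both signs, while $f_w(\sgn\theta)$ is constant. If only $\lambda_i$ is positive, then $\beta_i<1$ gives an open orthant on which $f_w(\sgn\theta)\ne\sgn\theta_i$. Either way, such a set exists.

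\textit{Part (ii).} Take $n$ odd and equal weights, so that all groups have the same index $\beta$. Let $\Theta$ be uniform on $[-1,1]^n$ with probability $\alpha$, and uniform on $[0,1]^n$ otherwise. The integrand in \eqref{eq:gap} vanishes on $[0,1]^n$. Hence the sum of the gains under any SCF is at most
\[
\Delta(1,\dots,1)=\alpha\Bigl(\E\Bigl|\sum_iU_i\Bigr|-\frac{n\beta}2\Bigr).
\]
By the central limit theorem, $n\beta=\E|\sum_i\varepsilon_i|\sim\sqrt{2n/\pi}$ and $\E|\sum_iU_i|\sim n\beta/\sqrt3$. So $\beta\to0$, and some group gains at most $(\kappa/2+o(1))\alpha\beta(1-\beta)$.
\end{proof}

The constant is approached in large societies, but the bound is nearly exact in small ones as well.

\begin{ex}
\citet[Example 1]{KK} consider Florida, New York and Wyoming, with weights $29$, $29$, $3$ and independent uniform margins. Each state has $\beta_i=1/2$ and equilibrium payoff $0.25$. Theorem \ref{thm:main} guarantees more than $0.269$ to each. The largest common payoff that any SCF can deliver is $\frac13\E|U_1+U_2+U_3|=13/48<0.271$.\qed
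\end{ex}

\subsection{A Quantitative Impossibility Theorem}

We now regard $\Theta_i$ as the private information of group $i$. An SCF is \textit{Bayesian incentive compatible} (BIC) if truthful reporting is an equilibrium of its direct mechanism. The winner-take-all decision is an example. By the revelation principle, so is the outcome of any equilibrium of any mechanism without transfers. Write $m_i=\E|\Theta_i|$, which is the payoff that $i$ would obtain as a dictator.

\begin{theorem}\label{thm:bic}
Suppose the margins are independent, and each has a density that is symmetric about $0$ and nonincreasing on $[0,1]$. Let $d$ be a BIC SCF, and put $\beta_i(d)=\pi_i(d)/m_i$. Then there is a generalized proportional profile $\phi$ such that
\[
\pi_i(\phi)\ge\bigl[1+\kappa(1-\beta_i(d))\bigr]\pi_i(d)\quad\text{for every }i.
\]
For the winner-take-all decision, $\beta_i(d)$ is the Banzhaf index. The constant $\kappa$ is optimal.
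\end{theorem}

\begin{proof}
By independence, a group with a positive margin chooses its report to maximize the interim expected decision, and one with a negative margin to minimize it. The interim expected decision of $i$ is therefore almost everywhere equal to a constant $y_i^+$ on $(0,1]$ and to a constant $y_i^-\le y_i^+$ on $[-1,0)$. By symmetry, $\beta_i(d)=(y_i^+-y_i^-)/2\ge0$. This is the $i$th index of $f(x)=\E[d(\Theta)\mid\sgn\Theta=x]$. For the winner-take-all decision, $f=f_w$.

If $D_if$ is negative somewhere, exchange the two values of $f$ on that edge of the cube. This raises the $i$th index and leaves the others unchanged. As there are finitely many arrangements of the values, repetition ends with a monotone function whose indices are at least $\beta_i(d)$. Since $\beta[1+\kappa(1-\beta)]$ increases on $[0,1]$, the weak inequality of Lemma \ref{lem:key} holds for the numbers $\beta_i(d)$.

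A symmetric single-peaked density is a mixture of centered uniform densities. So we may write $\Theta_i=T_iU_i$, with $T\ge0$ independent of $U$ and $\E T_i=2m_i$. By Jensen's inequality and Lemma \ref{lem:key},
\[
\E|\lambda\cdot\Theta|\ge2\,\E\Bigl|\sum_i\lambda_im_iU_i\Bigr|\ge\sum_i\lambda_i\pi_i(d)\bigl[1+\kappa(1-\beta_i(d))\bigr].
\]
Now apply Lemma \ref{lem:dual}. Optimality is Theorem \ref{thm:main}(ii) with $\alpha=1$.
\end{proof}

No SCF can give group $i$ a gain above $m_i(1-\beta_i(d))$, so the bound also has the right order as a group approaches dictatorship.

\begin{ex}
For the US Electoral College, the simulation in \citet[Table 2]{KK} gives $\beta_i\approx0.023$ for the smallest states and $\beta_i\approx0.471$ for California. Theorem \ref{thm:bic} then guarantees simultaneous gains ranging from about $15\%$ for the former to about $8\%$ for the latter. The guarantee holds for all independent, symmetric and single-peaked margins, which may differ across states.\qed
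\end{ex}

\subsection{Biased Groups and Common Shocks}

The parameter $\alpha$ in Theorem \ref{thm:main} may be exponentially small in $n$, for instance when many independent groups are biased. The next theorem asks only for a lower bound on each group's own density.

\begin{theorem}\label{thm:shock}
Suppose that, given a random variable $Z$, the margins are independent and each has a density of at least $\alpha/2$ on $[-1,1]$, where $\alpha\in(0,1]$. Let $p_i(Z)=\E[D_if_w(\sgn\Theta)\mid Z]$ be the conditional probability that $i$ is pivotal under $\WTA$. Then there is a generalized proportional profile $\phi$ such that
\[
\pi_i(\phi)\ge\pi_i(\WTA)+\frac{\alpha^2}{74}\,\E\bigl[p_i(Z)(1-p_i(Z))\bigr]\quad\text{for every }i.
\]
\end{theorem}

We use a version of Lemma \ref{lem:key} that allows for a bias. Its proof is in the Appendix.

\begin{lem}\label{lem:bias}
Let $f:\{-1,1\}^n\to[-1,1]$ be monotone, with indices $\beta_i$. For all $z\in\R$ and $\lambda\in\R^n_+$,
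\[
\E\bigl[\,|z+\lambda\cdot U|-(z+\lambda\cdot U)f(\sgn U)\bigr]\ge\frac1{74}\sum_i\lambda_i\beta_i(1-\beta_i).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:shock}]
By Lemma \ref{lem:dual}, we need a lower bound on \eqref{eq:gap}. It can be proved given $Z$ and then averaged, so we suppress $Z$.

Independently for each $j$, generate $\Theta_j$ as $U_j$ with probability $\alpha$, and from the residual distribution otherwise. Let $R_j$ record which case occurs and, in the second case, the value of $\Theta_j$. Put $B_i=\E[D_if_w(\sgn\Theta)\mid R]$, which does not depend on $R_i$. Given $R$, the decision is a monotone function of the signs of the uniform margins, with indices $B_i$, and the other margins add a constant to $\lambda\cdot\Theta$. Each margin is of the first kind with probability $\alpha$, so Lemma \ref{lem:bias} gives
\[
\Delta(\lambda)\ge\frac\alpha{74}\sum_i\lambda_i\E[B_i(1-B_i)]=\frac\alpha{74}\sum_i\lambda_i\bigl[p_i(1-p_i)-\Var B_i\bigr].
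\]

Write $X_j=\sgn\Theta_j$. Then
\[
\Var\E[X_j\mid R_j]=\Var X_j-\alpha\le(1-\alpha)\Var X_j.
\]
Expand $D_if_w(X)$ in the orthogonal products $\prod_{j\in S}(X_j-\E X_j)$. Conditioning on $R$ preserves their orthogonality, and multiplies the squared norm of each by at most $(1-\alpha)^{|S|}$. Since $D_if_w\in[0,1]$, we get $\Var B_i\le(1-\alpha)\Var D_if_w(X)\le(1-\alpha)p_i(1-p_i)$, as required.
\end{proof}

\section{Asymptotic Results}

We now allow arbitrary symmetric densities. For real $s\ge1$, put
\[
b(s)=\frac{\Gamma(s/2)}{\sqrt\pi\,\Gamma((s+1)/2)}=\frac2\pi\int_0^{\pi/2}\cos^{s-1}\xi\,d\xi .
\]
This function decreases from $1$ to $0$, and $b(s)\sim\sqrt{2/(\pi s)}$. For odd $s$, it is the Banzhaf index in a society of $s$ equal groups. Let $s(\beta)$ be its inverse, with $s(0)=\infty$. For a bounded symmetric random variable $X$, put
\[
G_X(s)=\frac2\pi\int_0^\infty\frac{1-|\E\cos tX|^s}{t^2}\,dt .
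\]
If $s$ is an integer and the characteristic function of $X$ is nonnegative, then $G_X(s)/s$ is the payoff under the proportional profile in a society of $s$ equal groups whose margins are independent copies of $X$.

\begin{theorem}\label{thm:asym}
Suppose the margins are independent and have symmetric densities.
\begin{itemize}
\item[(i)] Let $s_i=s(\beta_i)$, so that $\pi_i(\WTA)=m_ib(s_i)$. Some generalized proportional profile gives every group at least $G_{\Theta_i}(s_i)/s_i$, read as $0$ if $\beta_i=0$.
\item[(ii)] Suppose the margins have a fixed common distribution, with $m=\E|\Theta_i|$ and $\sigma^2=\E\Theta_i^2$. Let $I(w)$ be the supremum of the factors $I$ such that some profile has $\pi_i(\phi)\ge I\pi_i(\WTA)$ for all $i$. Then $I(w)\to\sigma/m$ along every sequence of societies with $\max_iw_i/\|w\|_2\to0$.
\end{itemize}
\end{theorem}

The proof uses two known lemmas, which are also needed for Lemma \ref{lem:key}. The first is due to \citet[Section 2.1 and Supplement II.17]{KD}, and the second is the argument of \citet{Ha}. For completeness, we prove both in the Appendix.

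\begin{lem}\label{lem:kd}
The indices of a monotone $f:\{-1,1\}^n\to[-1,1]$ satisfy $\sum_i1/s(\beta_i)\le1$.
\end{lem}

\begin{lem}\label{lem:ha}
Let $X_1,\dots,X_n$ be independent, bounded and symmetric. If $a,\lambda\in\R^n_+$ and $\sum_ia_i\le1$, then $\E|\lambda\cdot X|\ge\sum_{i:a_i>0}\lambda_ia_iG_{X_i}(1/a_i)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
\textit{Part (i).} By Lemma \ref{lem:kd}, we may take $a_i=1/s_i$ in Lemma \ref{lem:ha}. Then apply Lemma \ref{lem:dual}.

\textit{Part (ii).} By Lindeberg's theorem, $w\cdot\varepsilon/\|w\|_2$ and $w\cdot\Theta/(\sigma\|w\|_2)$ are asymptotically standard normal. Their absolute means converge too, since their variances are $1$. In particular,
\[
\max_i\beta_i\le\mathbb P\{|w\cdot\varepsilon|\le2\max_iw_i\}\to0,
\]
so $\min_is_i\to\infty$. Substituting $t/\sqrt s$ for $t$ and using Fatou's lemma gives
\[
\liminf_{s\to\infty}\frac{G_{\Theta_1}(s)}{\sqrt s}\ge\frac2\pi\int_0^\infty\frac{1-e^{-\sigma^2t^2/2}}{t^2}\,dt=\sigma\sqrt{2/\pi}.
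\]
Part (i) now yields $\liminf I(w)\ge\sigma/m$. Conversely, $w\cdot\pi(\phi)\le\E|w\cdot\Theta|$ for every profile, while $w\cdot\pi(\WTA)=m\,\E|w\cdot\varepsilon|$. Hence $\limsup I(w)\le\sigma/m$.
\end{proof}

\begin{rem}
The bound in part (i) is attained in every society with an odd number of equal groups whose common distribution has a nonnegative characteristic function, such as the triangular distribution.
\end{rem}

\begin{rem}
\citet[Theorem 2]{KK} require bounded weights whose empirical distribution converges to a law supported on a whole interval. This excludes integer weights. Some such condition is needed for their conclusion, which concerns the proportional profile itself. Take $2k$ groups of weight $2$ and one of weight $1$, with independent uniform margins. Then $\WTA$ is simple majority rule. By the local limit theorem for densities, the proportional profile gives the small group only $1/\sqrt3+o(1)$ times its equilibrium payoff. Theorem \ref{thm:asym} shows that, with other coefficients, all groups can still gain the factor $2/\sqrt3+o(1)$.
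\end{rem}

\section{Concluding Remarks}

The winner-take-all equilibrium is inefficient by an amount that can be read off from the groups' voting power. The gain available to a group is at least proportional to the variance $\beta_i(1-\beta_i)$ of the event that it is pivotal, and all groups can collect these gains together. Adding groups does not remove the loss. With independent, symmetric and single-peaked margins, neither does a change of mechanism.

The constants in Theorems \ref{thm:main} and \ref{thm:bic} and the limit in Theorem \ref{thm:asym} are exact. We do not know the best constant in Theorem \ref{thm:shock}, and do not claim that $1/74$ is close to it. Our bounds also concern two alternatives only. A quantitative version of the theorem of \citet{KK2} for three or more alternatives remains open.

\section*{Appendix}
\renewcommand{\thesubsection}{A\arabic{subsection}}
\setcounter{subsection}{0}

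\subsection{Proof of Lemma \ref{lem:kd}}

Replacing $f(x)$ by $(f(x)-f(-x))/2$ preserves monotonicity and the indices. So we may assume that $f$ is odd, and then each $D_if$ is even. We discard the coordinates with $\beta_i=0$, on which $f$ does not depend.

Fix $a_i>0$ with $\sum_ia_i=1$. For $t\in[0,1]$, define $\xi_i(t)\in[0,\pi/2]$ by $\cos\xi_i=(1-t)^{a_i}$. Let $\E_t$ denote expectation over independent signs with means $\sin\xi_i$. By evenness and the inequality of arithmetic and geometric means,
\[
\E_t[D_if]=\E\Bigl[D_if(\varepsilon)\cdot\tfrac12\Bigl(\prod_{j\ne i}(1+\varepsilon_j\sin\xi_j)+\prod_{j\ne i}(1-\varepsilon_j\sin\xi_j)\Bigr)\Bigr]\ge\beta_i\prod_{j\ne i}\cos\xi_j.
\]
Since $\prod_j\cos\xi_j=1-t=\cos^{1/a_i}\xi_i$, it follows that
\[
\frac{d}{dt}\E_t[f]=\sum_i\xi_i'\cos\xi_i\,\E_t[D_if]\ge\sum_i\beta_i\,\xi_i'\cos^{1/a_i}\xi_i .
\]
We have $\E_0[f]=0$, $\E_1[f]\le1$ and $\int_0^{\pi/2}\cos^s\xi\,d\xi=1/(sb(s))$. Integration gives
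\[
\sum_i\frac{a_i\beta_i}{b(1/a_i)}\le1.
\]
If $A=\sum_i1/s(\beta_i)>1$, choose $a_i=1/(As(\beta_i))$. Then $b(1/a_i)<\beta_i$ for all $i$, and the last sum exceeds $1$, a contradiction.\qed

\subsection{Proof of Lemma \ref{lem:ha}}

Let $\chi_i(t)=\E\cos tX_i$. The identity $|y|=\frac2\pi\int_0^\infty(1-\cos ty)t^{-2}dt$ gives
\[
\E|\lambda\cdot X|=\frac2\pi\int_0^\infty\Bigl(1-\prod_i\chi_i(\lambda_it)\Bigr)\frac{dt}{t^2}.
\]
By the weighted inequality of arithmetic and geometric means,
\[
1-\prod_i\chi_i(\lambda_it)\ge\sum_{i:a_i>0}a_i\bigl(1-|\chi_i(\lambda_it)|^{1/a_i}\bigr).
\]
Integrate and rescale $t$ in each term.\qed

\subsection{Proof of Lemma \ref{lem:key}}

\noindent\textbf{Preliminaries.} Put $V=\sqrt3\,U$ and
\[
\gamma=1-\frac{\sqrt3}2=0.1339745\ldots,\qquad v(\beta)=\beta-\gamma\beta^2,\qquad q(a)=\sqrt{\frac2\pi\Bigl(a+\frac{a^2}{11}\Bigr)}.
\]
Since $\frac2{\sqrt3}v(\beta)=\beta[1+\kappa(1-\beta)]$, we have to prove
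\begin{equation}\label{eq:goal}
\E|\lambda\cdot V|\ge\sum_i\lambda_iv(\beta_i).
\end{equation}
If $\beta_i=1$ for some $i$, then $f(x)=x_i$, and \eqref{eq:goal} reads $\E|\lambda\cdot V|\ge\lambda_i\E|V_i|$, which is Jensen's inequality. If $\lambda\ne0$ and the right side is zero, strict inequality is trivial. So we assume that all $\beta_i<1$ and that $\lambda_i\beta_i>0$ for some $i$, and we prove strict inequality.

Claims \ref{c:gamma}--\ref{c:small} settle the case $\max_i\beta_i\le0.522$. Claims \ref{c:top} and \ref{c:scale} settle the other case. The first claim is a truncation of Brouncker's classical continued fraction.

\begin{claim}\label{c:gamma}
For $y>0$,
\[
B(y):=\frac{4\,\Gamma((y+3)/4)^2}{\Gamma((y+1)/4)^2}\ \ge\ r(y):=y+\frac{2y}{4y^2+9}.
\]
\end{claim}

\begin{proof}
For $y>1$ we have $B(y-1)B(y+1)=y^2$, while
\[
\frac{r(y-1)r(y+1)}{y^2}=1-\frac{225}{y^2(16y^4+40y^2+169)}
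\]
is increasing. So, with $Q=B/r$, the product $Q(y-1)Q(y+1)$ is decreasing. Hence $Q(y)>Q(y+4)$ for $y>0$. By Stirling's formula $Q(y)\to1$, and therefore $Q>1$.
\end{proof}

\begin{claim}\label{c:unif}
If $a_i\in[0,4/11]$ and $\sum_ia_i\le1$, then $\E|\lambda\cdot V|\ge\sum_i\lambda_iq(a_i)$ for all $\lambda\in\R_+^n$.
\end{claim}

\begin{proof}
By Lemma \ref{lem:ha}, it suffices to show that, for $s\ge11/4$,
\[
G(s):=G_{V_1}(s)=\frac{2\sqrt3}\pi\int_0^\infty\Bigl(1-\Bigl|\frac{\sin x}x\Bigr|^s\Bigr)\frac{dx}{x^2}\ \ge\ \sqrt{\frac2\pi\Bigl(s+\frac1{11}\Bigr)}.
\]
For $0<x<\pi$,
\[
-\log\frac{\sin x}x=\sum_{k\ge1}\frac{\zeta(2k)}{\pi^{2k}}\frac{x^{2k}}k\ge\frac52\sum_{k\ge1}\frac{x^{2k}}{15^kk}=-\frac52\log\Bigl(1-\frac{x^2}{15}\Bigr).
\]
Indeed, the coefficients agree for $k=1,2$, and $(15/\pi^2)^k>5/2$ for $k\ge3$.

For $x\ge\pi$ we have $|\sin x|\le x/4$; on $[\pi,4]$ this follows from $|\sin x|\le x-\pi$. Also $\int_\pi^\infty x^{-4}\cos2x\,dx=2\int_\pi^\infty x^{-5}\sin2x\,dx\ge0$, so $\int_\pi^\infty x^{-4}\sin^2x\,dx\le1/(6\pi^3)$. With $p=5s/2$, we obtain
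\[
G(s)\ge\frac{2\sqrt3}\pi\left[\int_0^\infty\frac{1-(1-x^2/15)_+^p}{x^2}\,dx-\frac{4^{2-s}}{6\pi^3}\right].
\]
Integration by parts shows that the integral equals $\sqrt{\pi/15}\;\Gamma(p+1)/\Gamma(p+\frac12)$. By Claim \ref{c:gamma} with $y=4p+1$, this ratio of gamma functions is at least $\sqrt{p+1/4}$. Thus
\[
G(s)\ge\sqrt{\frac2\pi\Bigl(s+\frac1{10}\Bigr)}-\frac{4^{2-s}}{\sqrt3\,\pi^4}.
\]
Replacing $1/10$ by $1/11$ lowers the first term by at least $\sqrt{2/\pi}\,/(220\sqrt{s+1/10})$. At $s=11/4$ this amount exceeds $0.00214$, while the second term is below $0.00210$. As $4^{-s}\sqrt{s+1/10}$ is decreasing, the comparison persists for larger $s$.
\end{proof}

\begin{claim}\label{c:small}
If $0<\beta\le0.522$, there is $a>0$ with $a\le\min\{4/11,1/s(\beta)\}$ and $q(a)>v(\beta)$.
\end{claim}

\begin{proof}
The function $r$ is increasing. Define $y$ by $r(y)=4/(\pi\beta^2)$, and let $a=2/(y+1)$. Since $r(4.57)<4.67<4/(\pi\beta^2)$, we have $y>4.57$, and so $a<4/11$. By Claim \ref{c:gamma}, $b(1/a)^2=4/(\pi B(y))\le\beta^2$, which gives $a\le1/s(\beta)$.

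A direct computation gives $q(a)^2/\beta^2=r(y)(y+\frac{13}{11})/(y+1)^2=1-H(y)$, where
\[
H(y)=\frac1{(y+1)^2}\left(\frac9{11}y+\frac12-\frac{\frac{26}{11}y-\frac92}{4y^2+9}\right).
\]
So $q(a)>v(\beta)$ is equivalent to $H(y)<\beta(2\gamma-\gamma^2\beta)$, that is, to
\begin{equation}\label{eq:H}
H(y)\sqrt{r(y)}<\frac2{\sqrt\pi}(2\gamma-\gamma^2\beta).
\end{equation}
The right side exceeds $0.2917$.

The last fraction in $H$ is positive for $y\ge4.57$. It is at least $0.06$ on $[4.57,5]$, since $\frac{26}{11}y-\frac92-0.06(4y^2+9)$ is concave and positive at both endpoints. Also $r(y)\le y+0.1$ for $y\ge4.5$. The left side of \eqref{eq:H} is therefore at most
\[
\frac{(\frac9{11}y+k)\sqrt{y+0.1}}{(y+1)^2},\qquad\text{with }k=0.44\text{ on }[4.57,5]\text{ and }k=0.5\text{ on }[5,\infty).
\]
Both functions are decreasing, because their logarithmic derivatives are at most $\frac{3}{2(y+0.1)}-\frac2{y+1}<0$. Their values at the left endpoints are below $0.2911$ and $0.2880$, respectively. This proves \eqref{eq:H}.
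\end{proof}

If all $\beta_i\le0.522$, take $a_i$ from Claim \ref{c:small}, with $a_i=0$ when $\beta_i=0$. Lemma \ref{lem:kd} gives $\sum_ia_i\le1$, and Claim \ref{c:unif} gives \eqref{eq:goal} with strict inequality.

\bigskip
From now on, suppose $\beta_1>0.522$. Put $\delta=1-\beta_1\in(0,0.478)$ and
\[
\eta(\delta)=1-\frac2{\sqrt3}v(1-\delta)=\delta(1-\kappa+\kappa\delta),\qquad K=\frac9{20}+\frac73\delta,\qquad\psi_j=\beta_j^2-\frac{\beta_j^4}K .
\]

\begin{claim}\label{c:top}
We have $\beta_j\le\delta$ for $j\ge2$, and $\sum_{j\ge2}\psi_j\le0.929\,\eta(\delta)$.
\end{claim}

\begin{proof}
Let $\omega$ be uniform on $[-1,1]$ and independent of $\varepsilon$. The variable $\sgn(f(\varepsilon)-\omega)$ is almost surely $\pm1$, is monotone in $\varepsilon$, and has conditional mean $f(\varepsilon)$. Let $g$ be its average over $\varepsilon_1$. Then $g\in\{-1,0,1\}$ is monotone in $\varepsilon_2,\dots,\varepsilon_n$, with $\E g^2=\delta$ and $\E[\varepsilon_jg]=\beta_j$ for $j\ge2$. In particular, $\beta_j\le\E|g|=\delta$. Put
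\[
\ell=\sum_{j\ge2}\beta_j\varepsilon_j,\qquad\rho=g-\ell,\qquad x=\sum_{j\ge2}\beta_j^2,\qquad M=\sum_{j\ge2}\beta_j^4 .
\]
Then $\E\rho^2=\E[g\rho]=\delta-x$. We bound $\E[\ell\rho^3]$ from both sides.

Fix $j\ge2$, and write $D=D_jg\in\{0,\frac12,1\}$. As $\varepsilon_j$ varies, $\rho$ takes the values $\bar\rho\pm(D-\beta_j)$, where $\bar\rho$ is its average over $\varepsilon_j$. Hence
\[
D_j(\rho^3)+3\beta_j\bigl[\bar\rho^2+(D-\beta_j)^2\bigr]=3\bar\rho^2D+D^3-3\beta_j^2D+2\beta_j^3 .
\]
The bracket is the average of $\rho^2$ over $\varepsilon_j$. Moreover, $D\ge0$, $D^3\ge D/4$ and $\E D=\beta_j$. Taking expectations gives $\E[\varepsilon_j\rho^3]+3\beta_j(\delta-x)\ge\beta_j/4-\beta_j^3$. Multiplying by $\beta_j$ and summing, we get
\begin{equation}\label{eq:low}
\E[\ell\rho^3]\ge\frac x4-M-3x(\delta-x).
\end{equation}

Next let $z=\rho^2-g\rho/2$, so that $\ell\rho^3=g^2\rho^2/4-z^2$. Pointwise,
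\[
\ell\rho^3\le\frac{\rho^2}4-\frac z{10}+\frac{g^2}{400}.
\]
For $g=\pm1$ this is $(z-\frac1{20})^2\ge0$. For $g=0$, the left side is nonpositive and the right side is nonnegative. Since $\E z=(\delta-x)/2$,
\begin{equation}\label{eq:up}
\E[\ell\rho^3]\le\frac{\delta-x}5+\frac\delta{400}.
\end{equation}

Combining \eqref{eq:low} and \eqref{eq:up}, and then maximizing over $x$, gives
\[
K\sum_{j\ge2}\psi_j=Kx-M\le\frac{81}{400}\delta+\frac{16}3\delta x-3x^2\le\delta\Bigl(\frac{81}{400}+\frac{64}{27}\delta\Bigr).
\]
Finally, $0.929(1-\kappa+\kappa\delta)\ge0.7852+0.1437\delta$, and
\[
K(0.7852+0.1437\delta)-\frac{81}{400}-\frac{64}{27}\delta\ \ge\ 0.1508-0.4736\delta+0.3353\delta^2 .
\]
This quadratic decreases on $[0,0.478]$ and exceeds $0.001$ at $0.478$.
\end{proof}

\begin{claim}\label{c:scale}
There is a function $d^*$ of $U$, with values in $[-1,1]$, such that $\E[V_id^*]\ge v(\beta_i)$ for all $i$, with strict inequality whenever $\beta_i>0$.
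\end{claim}

\begin{proof}
We first show that, for $j\ge2$ with $\beta_j>0$,
\begin{equation}\label{eq:psi}
\psi_j+\frac\pi{22}\psi_j^2>v(\beta_j)^2 .
\end{equation}
As functions of $\delta\in[0,0.478]$, both $\delta^2/K$ and $\delta(1/K-0.085)$ are increasing. At $0.478$ they are below $0.15$ and $0.265$, respectively. The first bound gives $\psi_j\ge0.85\beta_j^2$, so $\frac\pi{22}\psi_j^2\ge0.103\beta_j^4$. As $\gamma^2<0.018$, the difference of the two sides of \eqref{eq:psi} is at least $\beta_j^3[2\gamma-\beta_j(1/K-0.085)]$. This is positive by the second bound, since $\beta_j\le\delta$ and $2\gamma>0.267$.

Let $\eta_0=\eta(0.478)=0.43939\ldots$ and $\tau=\sqrt{\eta(\delta)/\eta_0}\in(0,1)$. Define
\[
a_1=0.3586,\qquad a_j=\frac{\pi\psi_j}{2\tau^2}\quad(j\ge2).
\]
By Claim \ref{c:top}, $\sum_{j\ge2}a_j\le\frac\pi2(0.929)\eta_0<0.6413$, so $\sum_ia_i<1$. Since $\psi_j\le\delta^2$ and $\delta^2/\eta(\delta)$ is increasing, $a_j\le\frac\pi2(0.478)^2<4/11$. Claim \ref{c:unif} and Lemma \ref{lem:dual} therefore give a function $d$ of $U$, with values in $[-1,1]$, such that $\E[V_id]\ge q(a_i)$ for all $i$.

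Let $h=\E[d\mid U_2,\dots,U_n]$. Conditionally on $U_2,\dots,U_n$,
\[
\E[U_1d]=\E[(U_1+h)d]-h^2\le\E|U_1+h|-h^2=\frac{1-h^2}2 .
\]
Since $q(a_1)>0.48552>v(0.522)$, it follows that
\[
\E h^2\le1-\frac2{\sqrt3}q(a_1)<1-\frac2{\sqrt3}v(0.522)=\eta_0.
\]
Now set $d^*=\sgn(U_1+\tau h)$. Its conditional mean is $\tau h$, and
\[
\E[V_1d^*]=\frac{\sqrt3}2(1-\tau^2\E h^2)>\frac{\sqrt3}2(1-\eta(\delta))=v(\beta_1).
\]
For $j\ge2$,
\[
\E[V_jd^*]=\tau\,\E[V_jd]\ge\tau q(a_j)=\Bigl(\psi_j+\frac{\pi\psi_j^2}{22\tau^2}\Bigr)^{1/2}.
\]
As $\tau<1$, \eqref{eq:psi} shows that this exceeds $v(\beta_j)$ if $\beta_j>0$. It equals $v(\beta_j)=0$ otherwise.
\end{proof}

Since $\E|\lambda\cdot V|\ge\sum_i\lambda_i\E[V_id^*]$, Claim \ref{c:scale} gives \eqref{eq:goal} with strict inequality. This completes the proof of Lemma \ref{lem:key}.\qed

\subsection{Proof of Lemma \ref{lem:bias}}

Order the coordinates so that $\lambda_1\ge\lambda_2\ge\cdots$, and let $\mu=\E f(\varepsilon)$. Twice the left side of the lemma equals
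\[
J=\E|2z+2\lambda\cdot U|-2z\mu-\lambda\cdot\beta .
\]
We show that $\sum_i\lambda_i\beta_i(1-\beta_i)\le37J$.

\bigskip\noindent\textbf{Step 1.} \textit{If $A\ge B\ge0$, then $X=A\varepsilon_1+\frac{10}9B\varepsilon_2$ is dominated in the convex order by $Y=2AU_1+2BU_2$.}

For variables with equal means, it suffices to compare the integrals over their upper $p$-quantiles for all $p$ \citep[Section 3.A]{SS}. This integral is concave in $p$ for $Y$, and piecewise linear for $X$ with knots at multiples of $1/4$. By symmetry, only $p=1/4$ and $p=1/2$ need to be checked.

The event $\{U_1+U_2>2-\sqrt2\}$ has probability $1/4$. On it, $Y$ has mean
\[
2\bigl(1-\tfrac{\sqrt2}3\bigr)(A+B)\ge1.057(A+B)\ge A+\tfrac{10}9B,
\]
which is the largest value of $X$. The upper half of $X$ has mean $\max\{A,\frac{10}9B\}$. The variable $Y$ has mean $A$ on $\{U_1>0\}$, and mean $\frac23(A+B)\ge\frac{10}9B$ on $\{U_1+U_2>0\}$. This proves Step 1.

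\bigskip\noindent\textbf{Step 2.} $\sum_{j\ge2}\lambda_j\beta_j\le18J$.

The convex order is preserved under independent sums. Apply Step 1 to the pairs $(1,2),(3,4),\dots$. For an unpaired coordinate, use $\E[2U_j\mid\sgn U_j]=\sgn U_j$. With $\lambda_j'=\frac{10}9\lambda_j$ for even $j$ and $\lambda'_j=\lambda_j$ otherwise, we get
\[
\E|2z+2\lambda\cdot U|\ge\E|2z+\lambda'\cdot\varepsilon|\ge\E[(2z+\lambda'\cdot\varepsilon)f(\varepsilon)]=2z\mu+\lambda'\cdot\beta .
\]
So the even coordinates contribute at most $9J$ to the sum. The pairs $(2,3),(4,5),\dots$ give the same bound for the odd coordinates $j\ge3$.

\bigskip\noindent\textbf{Step 3.} $\lambda_1\beta_1(1-\beta_1)\le19J$.

Testing against $\sgn(U_1+\mu)$ gives $\E|2z+2\lambda\cdot U|\ge2z\mu+\lambda_1(1-\mu^2)$. Since $|f|\le1$, we have $|\mu|\le1-\beta_1$, and so $1-\mu^2\ge\beta_1+\beta_1(1-\beta_1)$. Thus $J\ge\lambda_1\beta_1(1-\beta_1)-\sum_{j\ge2}\lambda_j\beta_j$, and Step 2 gives the bound.

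\bigskip
Adding Steps 2 and 3 proves the lemma.\qed

\end{document}
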